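\documentclass{amsart}

\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\veps}{\varepsilon}
\newcommand{\aveN}{\frac{1}{N}\sum_{n=1}^N}

\begin{document}

\title[A short proof for weighted square averages]{A short proof of the divergence of weighted square averages in $L^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a polynomial with integer coefficients. Buczolich and Eisner proved that the $\theta\in[0,1)$ for which the averages
$$
\aveN e(\theta P(n))T^{n^2}f
$$
are $L^1$-universally bad form a dense $G_\delta$ set containing every rational and densely many Liouville numbers. Their proof rests on the long construction by which Buczolich and Mauldin settled the case $\theta=0$.

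We give a short and elementary proof of the whole theorem, the case $\theta=0$ included. The double induction of Buczolich and Mauldin is replaced by one inequality for an extremal constant.
\end{abstract}

\maketitle

\section{Introduction}

Birkhoff's ergodic theorem holds for every integrable function, and for each of its many generalizations one can ask whether this is still so. Two kinds of generalization meet in this paper.

\begin{itemize}
\item
In subsequential ergodic theorems the orbit is sampled at times $k_n$. For the squares and for the primes the averages converge a.e.\ whenever $f\in L^p$ with $p>1$, see Bourgain \cite{B} and Wierdl \cite{W}. This is false for $p=1$, as was shown by Buczolich, Mauldin \cite{BM} for the squares and by LaVictoire \cite{LaV} for higher powers and the primes. For recent divergence results built on LaVictoire's construction see Fragkos, Mousavi, Stokolosa \cite{FMS} and Mousavi \cite{M}. Random sequences of quadratic growth, in contrast, are good in $L^1$, see Burstein, Catani, Krause \cite{BCK}.

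\item
In weighted ergodic theorems the $n$th term is multiplied by a number $a_n$. Writing $e(t):=e^{2\pi it}$, the basic examples are $a_n=e(\theta n)$, see Wiener, Wintner \cite{WW}, and polynomial phases, see Lesigne \cite{Les}. For linear phases combined with the squares in $L^p$, $p>1$, see Bourgain \cite{B} and Eisner, Krause \cite{EK}.
\end{itemize}

We consider the combination of the two in $L^1$. By a \emph{system} we mean an invertible ergodic measure-preserving transformation $T$ of a nonatomic standard probability space $(X,\mu)$, and we write $Tf:=f\circ T$.

\begin{definition}
A pair $((a_n),(k_n))$ of weights and times is \emph{$L^1$-universally bad} if each system $(X,\mu,T)$ carries some $f\in L^1(X,\mu)$ for which $\aveN a_nT^{k_n}f$ fails to converge on a set of positive measure.
\end{definition}

Our aim is a new proof of the following result from \cite{BE}.

\begin{thm}[Buczolich, Eisner]\label{thm:main}
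For $P\in\Z[\cdot]$ put
$$
\mathcal M:=\{\theta\in[0,1):\ ((e(\theta P(n))),(n^2))\text{ is $L^1$-universally bad}\}.
$$
\begin{enumerate}
\item[(a)] Every rational number in $[0,1)$ belongs to $\mathcal M$.
\item[(b)] The Liouville numbers in $\mathcal M\setminus\Q$ are dense in $[0,1]$.
\item[(c)] $\mathcal M$ is a dense $G_\delta$ set in $[0,1]$; in particular, it is residual.
\end{enumerate}
\end{thm}

The proof in \cite{BE} starts from the technical Theorem 8 of \cite{BM}, modifies its proof to control the lengths of the averages, and then, for $\theta=a/q$, glues together $q^2$ examples with separated scales. The construction behind that theorem, in \cite{BM} as well as in \cite{LaV}, is a double induction producing pairwise independent random variables with a prescribed distribution. It uses the Poisson spacing of quadratic residues, see Kurlberg, Rudnick \cite{KR} and Granville, Kurlberg \cite{GK}.

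We use no result from these papers. The main simplification is in the unweighted case. We define a constant $c\in[0,1]$ measuring how small the mean of a periodic function can be if its maximal square averages are at least $1$ everywhere, and a single cut-and-paste step shows that $c=0$. The arithmetic needed is a Gauss sum and the number of solutions of $a^2-b^2\equiv j$. Moreover, no gluing is required for rational $\theta$, and (b) follows from Baire's theorem. From ergodic theory we quote only Birkhoff's theorem and the three classical facts listed in Section \ref{sec:conze}.

Several ideas are borrowed. The thickened set of quadratic residues, the change of period of a function, and the concentration of a second function near $q\Z$, all used in Section \ref{sec:proof}, are due to Buczolich and Mauldin; we were guided by their description in \cite[Section 2]{LaV}. The openness argument in Section \ref{sec:gdelta} and the dilation by $q^2$ in Section \ref{sec:reduction} come from \cite{BE}.

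\section{Main tool}

For a periodic function $f$ on $\Z$ let $\E f$ be its mean over a period, and for a periodic set $B\subset\Z$ let $d(B):=\E\one_B$. If $D\in\N$, $N$ is a positive multiple of $D$ and $r$ is a residue modulo $D$, we put
$$
A_N^{r,D}f(x):=\frac DN\sum_{\substack{1\le n\le N\\ n\equiv r\ (\mathrm{mod}\ D)}}f(x+n^2).
$$
For $D=1$ this is the usual square average, which we denote by $A_Nf(x)$.

\begin{definition}
A periodic function $f:\Z\to[0,\infty)$ \emph{$D$-covers} the point $x\in\Z$ if there is a positive multiple $N$ of $D$ such that
$$
A_N^{r,D}f(x)\ge1\quad\text{for every residue $r$ modulo $D$}.
$$
We call $f$ a \emph{$D$-cover} if it $D$-covers every integer.
\end{definition}

Here $N$ may depend on $x$ but not on $r$. The constant function $1$ is a $D$-cover, and every translate of a $D$-cover is a $D$-cover.

\begin{thm}\label{thm:cover}
For every $D\in\N$ there are $D$-covers with arbitrarily small mean.
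\end{thm}

The proof is given in Section \ref{sec:proof}. We will apply only the case $D=1$, but to prove it we need all $D$ at once.

\section{Weighted Conze principle}\label{sec:conze}

We recall three classical facts.

\begin{itemize}
\item \emph{Banach's principle} \cite[Chapter 1]{G}. Let $T_N$ be bounded linear operators on $L^1$ of a probability space. If $\sup_N|T_N\psi|<\infty$ a.e.\ for every $\psi\in L^1$, then $\mu(\sup_N|T_N\psi|>1)\to0$ as $\|\psi\|_1\to0$.
\item \emph{Rokhlin's lemma} \cite{H}. Every system contains, for each $h\in\N$, towers of disjoint sets $Y,TY,\dots,T^{h-1}Y$ with total measure arbitrarily close to $1$.
\item \emph{Weyl's theorem} \cite{We}. For every real polynomial $Q$ the averages $\aveN e(Q(n))$ converge. (The limit is $0$ if $Q-Q(0)$ has an irrational coefficient; otherwise the terms are periodic.)
\end{itemize}

Fix $P\in\Z[\cdot]$ and write
$$
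\sigma_N^\theta f:=\aveN e(\theta P(n))T^{n^2}f,\qquad \sigma_*^\theta f:=\sup_{N\in\N}|\sigma_N^\theta f|,
$$
where for functions on $\Z$ we take $Tx=x+1$. Let $U(\veps,\delta)$ be the set of all $\theta\in[0,1)$ for which some periodic $f:\Z\to\C$ satisfies
\begin{equation}\label{eq:U}
\E|f|<\veps\qquad\text{and}\qquad d(\sigma_*^\theta f>1)>\delta.
\end{equation}

The next theorem is a form of the transference principles of Calder\'on \cite{Ca} and Conze \cite{Co}, see also Rosenblatt, Wierdl \cite{RW} and, for a weighted version, \cite[Section 3]{BE}.

\begin{thm}\label{thm:conze}
For each $\delta\in(0,1)$ we have $\mathcal M=\bigcap_{\veps>0}U(\veps,\delta)$.
\end{thm}

\begin{proof}
Let $\theta$ lie in the intersection and let $(X,\mu,T)$ be a system. Given $\veps>0$, take $f$ as in \eqref{eq:U}, with period $\tau$. By periodicity there is $K$ such that $\max_{N\le K}|\sigma_N^\theta f|>1$ wherever $\sigma_*^\theta f>1$. Take a tower with base $Y$, height $k\tau$ and measure greater than $1-1/k$. Define $\psi:=f(j)$ on $T^jY$ for $0\le j<k\tau$, and $\psi:=0$ off the tower. Then $\|\psi\|_1<\veps$, and $\sigma_N^\theta\psi=\sigma_N^\theta f(j)$ on $T^jY$ whenever $N\le K$ and $j<k\tau-K^2$. Hence $\mu(\sigma_*^\theta\psi>1)>\delta$ for large $k$. As $\veps$ is arbitrary, Banach's principle yields an integrable function whose averages are unbounded on a set of positive measure. Thus $\theta\in\mathcal M$.

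Conversely, let $\theta\in\mathcal M$ and $\veps>0$, and let $T$ be an irrational rotation of $\R/\Z$. The averages of some $\psi_0\in L^1$ diverge on a set $Z$ of positive measure. By ergodicity, $Z':=\bigcup_{j=1}^kT^{-j}Z$ has measure greater than $\delta$ for some $k$. For each $x\in Z'$, the vectors $t\in\R^k$ for which the averages of $\sum_jt_jT^j\psi_0$ converge at $x$ form a proper subspace. So, by Fubini's theorem, for some $t$ these averages diverge a.e.\ on $Z'$. Multiplying by a large constant, we get $\psi\in L^1$ with
\begin{equation}\label{eq:osc}
\mu\Big(\limsup_{N,N'\to\infty}|\sigma_N^\theta\psi-\sigma_{N'}^\theta\psi|>2\Big)>\delta.
\end{equation}
By Weyl's theorem the averages of a trigonometric polynomial converge everywhere. Subtracting one from $\psi$ therefore preserves \eqref{eq:osc}, and we may assume that $\|\psi\|_1<\veps$.

By \eqref{eq:osc}, the set $W:=\{\max_{N\le K}|\sigma_N^\theta\psi|>1\}$ has measure greater than $\delta$ for some $K$. Choose a point $y$ at which the Birkhoff averages of $|\psi|$ and $\one_W$ converge to their integrals, and let $f$ be the $\tau$-periodic function with $f(j)=\psi(T^jy)$ for $0\le j<\tau$. If $0\le j<\tau-K^2$ and $T^jy\in W$, then $\sigma_*^\theta f(j)>1$. Hence \eqref{eq:U} holds for large $\tau$.
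\end{proof}

\section{Proof of the $G_\delta$ property}\label{sec:gdelta}

\begin{proof}[Proof of Theorem \ref{thm:main} (c) assuming (a)]
For a fixed periodic $f$, the second condition in \eqref{eq:U} is witnessed by finitely many strict inequalities $|\sigma_N^\theta f(x)|>1$. These persist under small changes of $\theta$. Hence $U(\veps,\delta)$ is open in $[0,1)$, and so in $[0,1]$. By Theorem \ref{thm:conze}, $\mathcal M=\bigcap_{k\in\N}U(\frac1k,\frac12)$ is a $G_\delta$ set. It is dense by (a).
\end{proof}

\section{Reduction}\label{sec:reduction}

\begin{proof}[Proof of Theorem \ref{thm:main} (a) and (b) assuming Theorem \ref{thm:cover}]
Let $\theta=a/q\in[0,1)$ and $\veps>0$. Take a $1$-cover $f$ with $\E f<\veps/2$ and define
$$
\tilde f(x):=\begin{cases}2q\,f(x/q^2)&\text{if }q^2\mid x,\\0&\text{otherwise,}\end{cases}
$$
so that $\E\tilde f=\frac2q\E f<\veps$. We have $q^2\mid n^2$ exactly when $q\mid n$, and in this case $e(\theta P(n))=e(\theta P(0))$. Therefore
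$$
|\sigma_{qN}^\theta\tilde f(q^2y)|=2A_Nf(y)\qquad\text{for all }y\in\Z,\ N\in\N.
$$
Thus $\sigma_*^\theta\tilde f\ge2$ on $q^2\Z$. Theorem \ref{thm:conze} with $\delta=1/(2q^2)$ gives $\theta\in\mathcal M$. This proves (a), and hence (c).

The Liouville numbers in $[0,1]$ form the set
$$
([0,1]\setminus\Q)\cap\bigcap_{k\in\N}\ \bigcup_{q\ge2,\ a\in\Z}\Big(\frac aq-\frac1{q^k},\frac aq+\frac1{q^k}\Big),
$$
a countable intersection of dense open subsets of $[0,1]$. By (c) and Baire's theorem its intersection with $\mathcal M$ is dense, which is (b).
\end{proof}

\section{Proof of Theorem \ref{thm:cover}}\label{sec:proof}

Let $q$ be a product of $\kappa$ distinct odd primes, the least of which is $p$. Denote by $\rho\ge(1-1/p)^\kappa$ the proportion of units modulo $q$, and put
$$
\Lambda:=\{-a^2:\ \gcd(a,q)=1\}+q\Z.
$$
The square of a unit has exactly $2^\kappa$ square roots modulo $q$, so $d(\Lambda)=\rho2^{-\kappa}$.

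\begin{lemma}\label{lem:squares}
With this notation the following hold.
\begin{enumerate}
\item[(i)] If $L=\gamma2^\kappa$ is an integer with $1\le L\le p$, then the set
$$
S:=\Lambda+\{0,\dots,L-1\}
$$
satisfies $d(S)\ge\rho(\gamma-\gamma^2/2)$.
\item[(ii)] Every $q$-periodic function $F$ satisfies $\E|A_qF-\E F|^2\le\frac1p\E|F|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $q$ is odd, the substitution $u=a-b$, $v=a+b$ is a bijection of $(\Z/q\Z)^2$. It turns $a^2-b^2$ into $uv$.

(i) If $0<j<L$, then $j$ is a unit, so $a^2-b^2\equiv j$ has $\rho q$ solutions modulo $q$. Each residue $-b^2\equiv-a^2+j$ in $\Lambda\cap(\Lambda+j)$ accounts for $4^\kappa$ of them. Hence $d(\Lambda\cap(\Lambda+j))\le\rho4^{-\kappa}$, and inclusion-exclusion gives $d(S)\ge L\rho2^{-\kappa}-\binom L2\rho4^{-\kappa}$.

(ii) The operator $A_q$ multiplies the character $x\mapsto e(kx/q)$ by $s_k:=\frac1q\sum_{n=1}^qe(kn^2/q)$. We have $s_0=1$ and, for $0<k<q$,
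$$
|s_k|^2=\frac1{q^2}\sum_{u,v=1}^qe\Big(\frac{kuv}q\Big)=\frac{\gcd(k,q)}q\le\frac1p.
$$
Now apply Parseval's identity.
\end{proof}

Define
$$
c_D:=\inf\{\E f:\ f\text{ is a $D$-cover}\},\qquad c:=\sup_{D\in\N}c_D\in[0,1].
$$
We have to show that $c=0$. Small exceptional sets do no harm: if $h$ $D$-covers every point outside a periodic set $B$, then $h+\sum_{n=1}^D\one_{B+n^2}$ is a $D$-cover (take $N=D$ for $x\in B$), and so
\begin{equation}\label{eq:repair}
c_D\le\E h+D\,d(B).
\end{equation}

The idea is as follows. Erasing a nearly optimal cover from $S$ saves about $c\gamma$. The points of $S$ can be covered anew, with much longer averages, at the same price $c\gamma$. But these long averages also see the rest of the old cover, which contributes about $c$ to each of them. So only the fraction $1-c$ of the price has to be paid, and for $c>0$ we would beat the optimum.

\begin{proof}[Proof of Theorem \ref{thm:cover}]
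Fix $\gamma\in\{\frac12,\frac14,\frac18,\dots\}$, $D\in\N$ and $\veps\in(0,1)$, and put $\beta:=c+\veps$. Note that $\beta\gamma\le1$.

\medskip

\underline{Choice of $f$ and $q$.}

Take a $D$-cover $f$ with $\E f\le\beta$. By periodicity there is $H\in\N$ such that $f$ $D$-covers each point with some $N$ satisfying $N^2\le H$. Choose $\kappa$ so large that $L:=\gamma2^\kappa$ is an integer and $2H2^{-\kappa}\le\veps$. Then choose the $\kappa$ prime factors of $q$ so large that
\begin{equation}\label{eq:choice}
p>\max\{D,\ L,\ \veps^{-3}\|f\|_\infty^2\}\qquad\text{and}\qquad d(S)\ge\gamma-\gamma^2.
\end{equation}
This is possible by Lemma \ref{lem:squares} (i), since $\rho\to1$ as $p\to\infty$. In particular, $D$ and $q$ are coprime.

\medskip

\underline{Construction of $F$, for the points outside $S$.}

For $t\in\Z$ let $F_t$ be the $q$-periodic function with
$$
F_t(x)=f(x+t)\one_{\Z\setminus S}(x),\qquad0\le x<q.
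$$
As $t$ runs over a period of $f$, the average of $\E F_t$ is $(1-d(S))\E f$. So we can fix $F=F_t$ with
\begin{equation}\label{eq:m}
m:=\E F\le\beta(1-\gamma+\gamma^2).
\end{equation}
Let $B_1$ be the set of all $x$ such that $(x,x+H]$ meets $\Lambda\cup q\Z$. Then $d(B_1)\le H(2^{-\kappa}+q^{-1})\le\veps$.

Suppose that $x\notin S\cup B_1$. The first point of $S$ to the right of $x$ belongs to $\Lambda$, so $(x,x+H]$ misses $S$. This interval also misses $q\Z$. Hence $F$ coincides on it with a translate of $f$, and by the choice of $H$,
\begin{equation}\label{eq:outside}
F\text{ $D$-covers every }x\notin S\cup B_1.
\end{equation}
Finally, by Chebyshev's inequality, Lemma \ref{lem:squares} (ii) and \eqref{eq:choice}, the set $B_2:=\{A_qF<m-\veps\}$ satisfies $d(B_2)\le\|f\|_\infty^2/(p\veps^2)\le\veps$.

\medskip

\underline{Construction of $G$, for the points of $S$.}

Since $c_{Dq}\le c$, there is a $Dq$-cover $g$ with $\E g\le\beta$. Let $I:=\{0,\dots,L-1\}+q\Z$. Averaging over the translates of $g$ as above, we may assume that $\E(g\one_I)\le\beta L/q$. Put
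$$
G:=q2^{-\kappa}g\one_I,\qquad\text{so that}\qquad\E G\le\beta\gamma.
$$

Let $x\in S$, let $N$ be a multiple of $Dq$ with which $g$ $Dq$-covers $x$, and let $r$ be any residue modulo $D$. Write $x\equiv-a^2+j\pmod q$ with a unit $a$ and $0\le j<L$. By the Chinese remainder theorem there are exactly $2^\kappa$ residues $s$ modulo $Dq$ with $s\equiv r\pmod D$ and $s^2\equiv a^2\pmod q$. For all $n$ in these classes we have $x+n^2\in I$. Keeping only these $n$, we obtain
\begin{equation}\label{eq:G}
A_N^{r,D}G(x)\ge2^{-\kappa}\sum_sA_N^{s,Dq}g(x)\ge1.
\end{equation}
Moreover, the integers $1\le n\le N$ with $n\equiv r\pmod D$ run equally often through all residues modulo $q$. As $F$ is $q$-periodic, the same $N$ gives
\begin{equation}\label{eq:F}
A_N^{r,D}F(x)=A_qF(x)\ge m-\veps\qquad\text{if }x\notin B_2.
\end{equation}

\medskip

\underline{Construction of $h$ and conclusion.}

Put
$$
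h:=F+(1-m+\veps)G.
$$
The coefficient of $G$ is nonnegative because $m\le\beta\le1+\veps$. By \eqref{eq:outside}, \eqref{eq:G} and \eqref{eq:F}, the function $h$ $D$-covers every point outside $B_1\cup B_2$. Now \eqref{eq:repair}, \eqref{eq:m} and $\beta\gamma\le1$ yield
\begin{align*}
c_D&\le m+(1-m+\veps)\beta\gamma+2D\veps\\
&\le\beta(1-\gamma+\gamma^2)(1-\beta\gamma)+(1+\veps)\beta\gamma+2D\veps.
\end{align*}
Letting first $\veps\to0$ and then taking the supremum over $D$, we get
$$
c\le c(1-\gamma+\gamma^2)(1-c\gamma)+c\gamma,
$$
that is,
$$
c^2(1-\gamma+\gamma^2)\le c\gamma.
$$
Since $\gamma$ can be arbitrarily small, $c=0$.
\end{proof}

\section{Further questions}

Our argument leaves the following problems open.
\begin{itemize}
\item[1)] Buczolich and Eisner \cite{BE} ask whether $\mathcal M$ contains all Liouville numbers in $[0,1)$, and whether some $\theta$ gives convergence for all integrable functions. Can a version of Theorem \ref{thm:cover} with bounds on the lengths $N$ decide the first of these questions?
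\item[2)] The normalization of $G$ is efficient because all squares of units have the same number of square roots. Is there a substitute for this when $n^2$ is replaced by an arbitrary integer polynomial of degree at least three?
\end{itemize}

\end{document}
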